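\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Gerst}{\mathsf{grGerst}}
\newcommand{\Grav}{\mathsf{grGrav}}
\newcommand{\Hyper}{\mathsf{grHyperCom}}
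\newcommand{\ac}{\textup{\textexclamdown}}

\begin{document}

\title{The wonderful reconnectad via a shelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dotsenko, Keilthy and Lyskov that the homology groups of complex toric varieties of graph associahedra form the hypercommutative reconnectad, the desuspended Koszul dual of the gravity reconnectad. We write the bar construction of the gravity reconnectad inside an exterior algebra; ordering the vertices of a graph associahedron by height then reduces it to tensor powers of one three-dimensional complex. The same computation gives the presentations and the Koszul property of both reconnectads, over any field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the main theorem of Dotsenko, Keilthy and Lyskov \cite{DKL} on \emph{reconnectads}, the analogues of operads whose components are indexed by connected graphs. Each toric divisor in the toric variety of a graph associahedron of Carr and Devadoss \cite{CD} is a product of two smaller varieties of the same kind, and the inclusions of these divisors define the wonderful reconnectad $\calW_\CC$. The theorem identifies $H_\bullet(\calW_\CC)$ with the hypercommutative reconnectad $\Hyper$, which is, up to a shift of degrees, the Koszul dual of the gravity reconnectad $\Grav$. It comes with explicit quadratic presentations of these two reconnectads and with the Koszul property of both.

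The model for this result is the duality between the hypercommutative and the gravity operads, see Getzler \cite{Getzler} and Ginzburg and Kapranov \cite{GK}. For complete graphs one obtains the spaces of Losev and Manin \cite{LM}, and the case of path graphs is due to Dotsenko, Shadrin and Vallette \cite{DSV}. The proof in \cite[Sec.~6]{DKL} rests on distributive laws and on Gr\"obner bases for shuffle reconnectads: one finds a Gr\"obner basis for $\Grav$, dualises it, and then uses descents to embed the set of normal monomials into the set of vertices of the polytope. A second proof of the Koszul property given there follows Getzler and uses mixed Hodge theory. Coron \cite{Coron} proves a more general theorem, for building sets of geometric lattices, in two ways: by Gr\"obner bases, and by an appeal to the Leray model of Bibby, Denham and Feichtner \cite{BDF}.

Our argument uses none of these tools. We compute the homology of the bar construction of $\Grav$ first, before knowing any generators or relations. Since composition in $\Grav$ is the exterior product, this bar construction is a Koszul-type complex with the differential $x_T\mapsto e_T$. It has a filtration with one layer for each vertex of the graph associahedron, and each layer visibly has one-dimensional homology lying on the diagonal. Hence $\Grav$ is quadratic and Koszul, and the dimension of each component of its Koszul dual is the number of vertices of the polytope. This is also the total Betti number of the toric variety, so the natural surjection $\Hyper\to H_\bullet(\calW_\CC)$ is an isomorphism.

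The toric ingredients are classical. Up to regrading, the complex that we obtain is dual to Ishida's complex of the fan, whose rational cohomology vanishes off the diagonal by results of Danilov \cite{Danilov} and Oda \cite[Prop.~4.1]{Oda}; see also \cite{Brion,Franz}. Its description by principal ideals of an exterior algebra appears in the work of Ayzenberg \cite{Ayzenberg}. The ordering of vertices is the shelling of Bruggesser and Mani \cite{BM} for the dual polytope, and its use for Betti numbers is explained in \cite[Sec.~5.2]{Fulton}. The relations of $H_\bullet(\calW_\CC)$ could also be extracted from the presentation of toric Chow groups in \cite{FS}, and shellings of a different kind were used to prove the Koszul property of operads by Vallette \cite{Vallette}. Our contribution is to recognise the bar construction of $\Grav$ in this toric complex, and to derive the whole theorem from one direct computation of its homology. None of the results named in this paragraph is assumed below. Beyond the definitions and basic algebraic topology, we use only the facts on graph associahedra and toric varieties stated in Section~\ref{sec:toric}. Since we rely on a polytope, we do not recover the theorem of \cite{Coron} for other lattices.

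Section~\ref{sec:background} fixes the definitions. In Section~\ref{sec:height}, we order the vertices of a graph associahedron. Section~\ref{sec:gravity} contains the computation of the bar homology (Proposition~\ref{prop:key}) and the presentation of $\Grav$ (Theorem~\ref{th:grav}). In Section~\ref{sec:pair}, we read off the presentation of $\Hyper$ (Proposition~\ref{prop:hyper}) and prove the main theorem (Theorem~\ref{th:main}).

\section{Background and recollections}\label{sec:background}

We work over a field $\kk$ of any characteristic. Vector spaces are finite-dimensional and homologically graded, the Koszul sign rule is in force, and $s$ is a symbol of degree~$1$. The definitions concerning reconnectads are those of \cite{DKL}.

\subsection{Graphs and nested sets}

All graphs are finite, simple, connected and nonempty. We write $V$ for the set of vertices of a graph $\Gamma$, and $n=|V|$. A \emph{tube} is a nonempty subset $T\subseteq V$ whose induced subgraph $\Gamma_T$ is connected; it is \emph{proper} if $T\ne V$. For $U\subsetneq V$, the \emph{reconnected complement} $\Gamma^*_U$ is the graph on $V\setminus U$ in which two vertices are adjacent if they are joined in $\Gamma$ by a path with all inner vertices (possibly none) in $U$.

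A \emph{nested set} is a set $\tau$ of tubes such that $V\in\tau$, and any two members of $\tau$ are either comparable, or disjoint and not joined by an edge. The \emph{parent} of a proper tube $T\in\tau$ is the smallest member of $\tau$ strictly containing it. For $T\in\tau$, put
\[
\ell(T)=T\setminus\bigcup_{S\in\tau,\ S\subsetneq T}S,\qquad \Gamma_{\tau,T}=(\Gamma_T)^*_{T\setminus\ell(T)}.
\]
The sets $\ell(T)$ are nonempty and partition $V$. Let $e_v$, $v\in V$, be the standard basis of $\ZZ^V$, and let $e_U=\sum_{v\in U}e_v$. We have
\begin{equation}\label{eq:triangular}
e_T=\sum_{S\in\tau,\ S\subseteq T}e_{\ell(S)}\qquad(T\in\tau),
\end{equation}
so the families $(e_T)_{T\in\tau}$ and $(e_{\ell(T)})_{T\in\tau}$ differ by a unitriangular matrix. In particular, if $|\tau|=n$, then $(e_T)_{T\in\tau}$ is a basis of $\ZZ^V$, and hence of $\kk^V$.

\subsection{Reconnectads}

A \emph{graphical collection} $\calF$ assigns to each graph a vector space, functorially in isomorphisms. A \emph{reconnectad} is a graphical collection with equivariant compositions
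\[
\circ_T\colon\calF(\Gamma^*_T)\otimes\calF(\Gamma_T)\to\calF(\Gamma)
\]
for all proper tubes $T$, associative in the following sense. If each member $T$ of a nested set $\tau$ is decorated by an element of $\calF(\Gamma_{\tau,T})$, one can \emph{erase} a proper tube by composing its decoration into that of its parent; the result of erasing several tubes must not depend on the order. (We omit the component $\calF(\emptyset)=\kk$ of \cite{DKL}, which only carries the unit.) The free reconnectad on a graphical collection $\calX$ consists of decorated nested sets,
\[
\calN(\calX)(\Gamma)=\bigoplus_\tau\bigotimes_{T\in\tau}\calX(\Gamma_{\tau,T}),
\]
and is graded by the \emph{weight} $|\tau|$. Its compositions are given by substitution: a choice of a nested set in each graph $\Gamma_{\tau,T}$ is the same as a nested set of $\Gamma$ containing~$\tau$.

\subsection{Bar construction and Koszul duality}

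The \emph{bar construction} of a reconnectad $\calF$ is the graphical collection $\sfB(\calF)=\calN(s\calF)$ with the differential $\partial$ that sums over all ways to erase one proper tube. If this tube is decorated by $sb$ and its parent by $sa$, the rule is
\begin{equation}\label{eq:erase}
sa\otimes sb\mapsto(-1)^{|sa|}s(a\circ b).
\end{equation}
The \emph{cobar construction} of a coreconnectad $\calG$ is $\Omega(\calG)=\sfB(\calG^*)^*$. If $\calF=\bigoplus_{w\ge1}\calF^{(w)}$ has a weight grading additive under compositions, we denote by $\sfB^{(w)}_p$ the span of the terms of $\sfB(\calF)$ with $|\tau|=p$ and with decorations of total weight $w$. Then $\sfB(\calF)$ is the direct sum of the complexes
\[
\sfB^{(w)}\colon\quad 0\to\sfB^{(w)}_w\to\sfB^{(w)}_{w-1}\to\cdots\to\sfB^{(w)}_1=s\calF^{(w)}\to0.
\]
We say that its homology is \emph{diagonal} if $H_p(\sfB^{(w)})=0$ for all $p\ne w$.

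A reconnectad is \emph{quadratic} if it has the form $\calF=\calN(\calX)/\langle\calR\rangle$ with $\calR\subseteq\calN(\calX)^{(2)}$. Its Koszul dual coreconnectad $\calF^{\ac}\subseteq\calN(s\calX)$ has the cogenerators $s\calX$ and the corelations $s^2\calR$; in other words,
\begin{equation}\label{eq:dual}
(\calF^{\ac})^*=\calN((s\calX)^*)/\langle(s^2\calR)^\perp\rangle.
\end{equation}
The Koszul dual reconnectad is $\calF^!=\sfS^{-1}(\calF^{\ac})^*$, where the desuspension $\sfS^{-1}$ tensors the component of $\Gamma$ with $(\kk s)^{\otimes V}$. Thus $\sfS^{-2}$ raises the degrees in that component by $2n$ and introduces no signs. As for operads \cite[Chap.~7]{LV}, the \emph{Koszul property} has two equivalent definitions: the inclusion $\calF^{\ac}\to\sfB(\calF)$ is a quasi-isomorphism, or the projection $\Omega(\calF^{\ac})\to\calF$ is one.

The next statement is standard for algebras and operads \cite{LV,PP}, and we include the usual proof.

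\begin{proposition}\label{prop:formal}
Let $\calF$ be a weight graded reconnectad such that $\sfB(\calF)$ has diagonal homology. Put $\calX=\calF^{(1)}$ and $\calR=\ker(\calN(\calX)^{(2)}\to\calF^{(2)})$. Then $\calF=\calN(\calX)/\langle\calR\rangle$, and $\calF^{\ac}\to\sfB(\calF)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\calQ=\calN(\calX)/\langle\calR\rangle$. The map $\calQ\to\calF$ is bijective in weight one. In weight two, it is injective by the choice of $\calR$, and surjective since $H_1(\sfB^{(2)})=0$. Suppose that it is bijective in weights less than $w$, where $w\ge3$. Then the map $\sfB^{(w)}_3\to\sfB^{(w)}_2$ is the same for $\calQ$ and $\calF$. Its cokernel $C$ comes with maps $C\to s\calQ^{(w)}\to s\calF^{(w)}$. The first one is surjective because $\calQ$ is generated in weight one, and the composite is bijective because $H_1(\sfB^{(w)})=H_2(\sfB^{(w)})=0$ for $\calF$. Hence both are bijective, and $\calQ=\calF$ by induction.

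By assumption, the homology of $\sfB(\calF)$ is the kernel of $\partial$ on $\bigoplus_w\sfB^{(w)}_w=\calN(s\calX)$. A term of $\sfB^{(w)}_{w-1}$ has one decoration of weight two, and all others of weight one. The transpose of $\partial\colon\sfB^{(w)}_w\to\sfB^{(w)}_{w-1}$ applies to that one decoration the transpose of $\partial\colon\sfB^{(2)}_2\to\sfB^{(2)}_1$, whose image is $(s^2\calR)^\perp$. So the image of the transpose is the weight $w$ part of the ideal $\langle(s^2\calR)^\perp\rangle$, and the kernel in question is $\calF^{\ac}$ by~\eqref{eq:dual}.
\end{proof}

\subsection{Toric varieties of graph associahedra}\label{sec:toric}

The \emph{graph associahedron} $\calP\Gamma\subset\RR^V$ is the Minkowski sum of the simplices $\operatorname{conv}\{e_v\colon v\in S\}$ over all tubes $S$. We use the following description of its faces, see \cite{CD}, \cite[Sec.~7]{Postnikov} and \cite{Zelevinsky}.
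\begin{itemize}
\item[(P)] The nonempty faces $F_\tau$ of $\calP\Gamma$ are indexed by nested sets. We have $\dim F_\tau=n-|\tau|$, and $F_{\tau'}\subseteq F_\tau$ if and only if $\tau'\supseteq\tau$. The inner normal cone of $F_\tau$ in $\RR^V/\RR e_V$ is spanned by the vectors $e_T$, $T\in\tau$.
\end{itemize}

Let $X(\Gamma)$ be the closure of the torus $(\CC^\times)^V/\CC^\times$ in the product $\prod_S\mathbb{P}(\CC^S)$ over all tubes. It is smooth \cite{DCP}, and is the toric variety of the Minkowski sum $\calP\Gamma$. By (P) and \eqref{eq:triangular}, the basic dictionary of toric geometry \cite[Sec.~2.1, 3.1, 3.3]{Fulton} takes the following form.
\begin{itemize}
\item[(T1)] The torus orbits $O_\tau$ are indexed by nested sets, and $\overline{O_\tau}=\bigcup_{\tau'\supseteq\tau}O_{\tau'}$. The toric divisors are $D_T=\overline{O_{\{V,T\}}}$ for the proper tubes $T$.
\item[(T2)] For a nested set $\sigma$ with $|\sigma|=n$, the open set $\bigcup_{\tau\subseteq\sigma}O_\tau$ is an affine space with coordinates indexed by $\sigma\setminus\{V\}$. In it, $O_\tau$ consists of the points whose zero coordinates are exactly those indexed by $\tau\setminus\{V\}$.
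\item[(T3)] For $v,v'\in V$, the divisor of the character $z_v/z_{v'}$ is $\sum_{T\ni v}D_T-\sum_{T\ni v'}D_T$.
\end{itemize}

\begin{definition}[wonderful reconnectad]
The reconnectad $\calW_\CC$ in the category of complex varieties has the components $X(\Gamma)$. For $z'\in X(\Gamma^*_T)$ and $z''\in X(\Gamma_T)$, the component of $z'\circ_Tz''$ in $\mathbb{P}(\CC^S)$ is $z''_S$ if $S\subseteq T$, and is $z'_{S\setminus T}$ extended by zeros otherwise.
\end{definition}

In \cite{DKL}, this is written in terms of the hyperplanes defined by the points $z_S$. The map $\circ_T$ is an isomorphism of $X(\Gamma^*_T)\times X(\Gamma_T)$ onto $D_T$. Indeed, it is a closed embedding because each tube of $\Gamma^*_T$ has the form $S\setminus T$; on the product of the tori it equals $\lim_{t\to0}(z',tz'')$, and these limits form the orbit of the ray spanned by $e_T$. The homology $H_\bullet(\calW_\CC)$ with coefficients in $\kk$ is a reconnectad by the K\"unneth formula.

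\section{Ordering the vertices}\label{sec:height}

In this section, we recall the shelling on which both of our dimension counts are based. Fix a graph $\Gamma$ and a linear function, the \emph{height}, that takes distinct values at the vertices of $\calP\Gamma$. Let $m=m(\Gamma)$ be the number of these vertices, and let $\sigma_1,\dots,\sigma_m$ be the corresponding $n$-element nested sets, in the order of increasing height. For a nested set $\tau$, let $i(\tau)$ be the index of the highest vertex of $F_\tau$. By (P),
\begin{equation}\label{eq:monotone}
\tau\subseteq\tau'\quad\Longrightarrow\quad i(\tau)\ge i(\tau').
\end{equation}

\begin{lemma}\label{lem:interval}
For each $i$, there is a nested set $\rho_i\subseteq\sigma_i$ such that $i(\tau)=i$ if and only if $\rho_i\subseteq\tau\subseteq\sigma_i$.
\end{lemma}

\begin{proof}
The edges at the vertex $F_{\sigma_i}$ are $F_{\sigma_i\setminus\{T\}}$ for the proper tubes $T\in\sigma_i$. Let $\rho_i$ consist of $V$ and of those $T$ whose edge goes up. A face $F_\tau$ contains our vertex when $\tau\subseteq\sigma_i$, and then it contains the edge of $T$ exactly when $T\notin\tau$. It remains to recall that a vertex of a convex polytope is the highest one if and only if no edge goes up from it.
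\end{proof}

\begin{proposition}\label{prop:cells}
The $m$ classes $[\overline{O_{\rho_i}}]$ form a basis of $H_\bullet(X(\Gamma))$.
\end{proposition}

\begin{proof}
Let $X_i$ be the union of the orbits $O_\tau$ with $i(\tau)\le i$. It is a closed algebraic subset by (T1) and \eqref{eq:monotone}. By Lemma~\ref{lem:interval} and (T2), the difference $X_i\setminus X_{i-1}$ is an affine space, open and dense in $\overline{O_{\rho_i}}$. Hence $X_i/X_{i-1}$ is a sphere, and $H_\bullet(X_i,X_{i-1})$ is one-dimensional, spanned by the image of $[\overline{O_{\rho_i}}]\in H_\bullet(X_i)$. The long exact sequence of the pair now gives $H_\bullet(X_i)=H_\bullet(X_{i-1})\oplus\kk[\overline{O_{\rho_i}}]$.
\end{proof}

\section{The gravity reconnectad}\label{sec:gravity}

In this section, we compute the bar homology of the gravity reconnectad directly from its definition. For a finite set $U$, let $\Lambda_U$ be the exterior algebra on the generators $e_v$, $v\in U$, of degree~$1$.

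\begin{definition}[gravity reconnectad]
The Gerstenhaber reconnectad has the components $\Gerst(\Gamma)=H_\bullet((S^1)^V)=\Lambda_V$ and the compositions $a\circ_Tb=ab$. The diagonal circle action induces the derivation $a\mapsto e_Va$ of this reconnectad, and $\Grav$ is the kernel of that derivation.
\end{definition}

Since $e_V$ belongs to a basis of $\kk^V$, we have
\[
\Grav(\Gamma)=e_V\Lambda_V.
\]
We use the homological degree as the weight. The weight one part of $\Grav(\Gamma)$ is spanned by the $\operatorname{Aut}(\Gamma)$-invariant element $\lambda_\Gamma=e_V$.

\subsection{The bar construction}

Let us adjoin to the exterior algebra $\Lambda_V$ one more generator $s_T$ of degree $1$ for each tube $T$, and put
\[
x_T=s_Te_T,\qquad x_\tau=\prod_{T\in\tau}x_T.
\]
The elements $x_T$ are even, so the order of the factors is irrelevant.

\begin{proposition}\label{prop:bar}
We have $\sfB(\Grav)(\Gamma)\cong\bigoplus_\tau x_\tau\Lambda_V$, with the differential
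\begin{equation}\label{eq:differential}
\partial(x_\tau\omega)=\sum_{T\in\tau\setminus\{V\}}x_{\tau\setminus\{T\}}\,e_T\,\omega\qquad(\omega\in\Lambda_V).
\end{equation}
The weight is the degree in the variables $e_v$, and $x_\tau$ corresponds to the nested set $\tau$ with all decorations equal to $s\lambda$.
\end{proposition}

\begin{proof}
Send a decorated nested set $\bigotimes_{T\in\tau}sa_T$, where $a_T\in e_{\ell(T)}\Lambda_{\ell(T)}$, to the product $\prod_{T\in\tau}s_Ta_T$. Since the multiplication $\bigotimes_{T\in\tau}\Lambda_{\ell(T)}\to\Lambda_V$ is bijective, this identifies the summand of $\tau$ with $\bigl(\prod_{T\in\tau}s_Te_{\ell(T)}\bigr)\Lambda_V$. The unitriangular substitution \eqref{eq:triangular} does not change an exterior product, so $\prod_{T\in\tau}s_Te_{\ell(T)}=x_\tau$. By \eqref{eq:erase}, erasing a tube $T$ with the parent $P$ replaces $s_Pa\,s_Tb$ with $(-1)^{|s_Pa|}s_Pab$, which is the action of the odd derivation $\partial/\partial s_T$. This derivation sends $x_T$ to $e_T$, and \eqref{eq:differential} follows.
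\end{proof}

\subsection{Homology of the bar construction}

The following computation is the main step of the paper.

\begin{proposition}\label{prop:key}
The homology of $\sfB(\Grav)(\Gamma)$ is diagonal, and its total dimension is $m(\Gamma)$.
\end{proposition}

\begin{proof}
By \eqref{eq:monotone} and \eqref{eq:differential}, the subspaces $\bigoplus_{i(\tau)\ge i}x_\tau\Lambda_V$ form a decreasing filtration by subcomplexes. Fix $i$, and write $\rho=\rho_i$ and $\sigma=\sigma_i$. By Lemma~\ref{lem:interval}, the $i$-th subquotient is
\[
C_i=\bigoplus_{\rho\subseteq\tau\subseteq\sigma}x_\tau\Lambda_V,
\]
and its differential consists of the terms of \eqref{eq:differential} with $T\notin\rho$.

The vectors $e_T$, $T\in\sigma$, form a basis of $\kk^V$. Therefore a basis of $x_\tau\Lambda_V$ is obtained by multiplying $x_\tau$ by the exterior monomials in the $e_T$ with $T\in\sigma\setminus\tau$. In other words, a basis element of $C_i$ is the product of $x_\rho$ and of one of the three elements $1$, $x_T$, $e_T$ for each $T\in\sigma\setminus\rho$. This gives an isomorphism of complexes
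\[
C_i\cong\kk x_\rho\otimes\bigotimes_{T\in\sigma\setminus\rho}\Bigl(\kk1\oplus\bigl[\kk x_T\xrightarrow{\ \cong\ }\kk e_T\bigr]\Bigr).
\]
So the homology of $C_i$ is spanned by the class of $x_\rho$, for which $p=w=|\rho|$.

For each weight $w$, all subquotients of $\sfB^{(w)}$ thus have homology only at $p=w$. By the long exact sequences of the filtration, the same holds for $\sfB^{(w)}$, and the dimensions add up. Each of the $m$ subquotients contributes exactly one to the total.
\end{proof}

\begin{example}
For the path on three vertices, $\calP\Gamma$ is a pentagon. The complexes $\sfB^{(1)}$, $\sfB^{(2)}$, $\sfB^{(3)}$ are $\kk$, $\kk^5\to\kk^2$ and $\kk^5\to\kk^5\to\kk$. Their homology has dimensions $1$, $3$, $1$, which are the even Betti numbers of the projective plane blown up at two points.
\end{example}

\subsection{Generators and relations}

From now on, we omit the subscripts of generators in a composition, writing for instance $\lambda\circ_T\lambda$ for $\lambda_{\Gamma^*_T}\circ_T\lambda_{\Gamma_T}$. Sums over $T$ run over the proper tubes of $\Gamma$.

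\begin{theorem}[\cite{DKL}]\label{th:grav}
The reconnectad $\Grav$ is Koszul. It is presented by the generators $\lambda_\Gamma$ and, for all graphs with $n\ge2$ and all proper tubes $T$, the relations
\begin{equation}\label{eq:gravrel}
\lambda\circ_T\lambda=\sum_{v\in T}\lambda\circ_{\{v\}}\lambda,\qquad\sum_{v\in V}\lambda\circ_{\{v\}}\lambda=0.
\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:key} and~\ref{prop:formal}, we only need to find the space $\calR$ of relations of weight two. Since $\lambda\circ_T\lambda=e_{V\setminus T}e_T=e_Ve_T$, a combination $\sum_Tc_T\,\lambda\circ_T\lambda$ vanishes exactly when $\sum_Tc_Te_T\in\kk e_V$. Thus
\begin{equation}\label{eq:R}
\calR(\Gamma)=\Bigl\{\sum_Tc_T\,\lambda\circ_T\lambda\ \colon\ \sum_{T\ni v}c_T\text{ does not depend on }v\in V\Bigr\}.
\end{equation}
This space contains the relations \eqref{eq:gravrel}. Modulo the relations of the first kind, any element of $\calR(\Gamma)$ involves only singletons, and then \eqref{eq:R} says that it is a multiple of the relation of the second kind.
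\end{proof}

\section{The Koszul pair}\label{sec:pair}

In this section, we dualise the previous results and compare them with Proposition~\ref{prop:cells}.

\subsection{The hypercommutative reconnectad}

Now that $\Grav$ is known to be quadratic, its Koszul dual is defined.

\begin{definition}[hypercommutative reconnectad]
We put
\[
\Hyper=\sfS^{-1}\Grav^!=\sfS^{-2}(\Grav^{\ac})^*.
\]
\end{definition}

\begin{proposition}[\cite{DKL}]\label{prop:hyper}
The reconnectad $\Hyper$ is presented by $\operatorname{Aut}(\Gamma)$-invariant generators $\nu_\Gamma$ of degree $2(n-1)$ and, for each edge $(v,v')$ of each graph $\Gamma$, the relation
\begin{equation}\label{eq:hyperrel}
\sum_{T\ni v}\nu\circ_T\nu=\sum_{T\ni v'}\nu\circ_T\nu.
\end{equation}
It is Koszul, and $\dim\Hyper(\Gamma)=m(\Gamma)$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:dual}. The generator $\nu_\Gamma$ is the dual of $s\lambda_\Gamma$, shifted by $2n$, so it is invariant and has degree $2n-2$. The elements $s\lambda$ are even, and the monomials $\nu\circ_T\nu$ form the basis dual to the monomials $s\lambda\circ_Ts\lambda$. Since $\Gamma$ is connected, the subspace \eqref{eq:R} is cut out by the equations $\sum_{T\ni v}c_T=\sum_{T\ni v'}c_T$ for the edges $(v,v')$. These equations span its annihilator, and they are precisely the relations~\eqref{eq:hyperrel}.

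The inclusion $\Grav^{\ac}\to\sfB(\Grav)$ is a quasi-isomorphism, so the dimension is given by Proposition~\ref{prop:key}. Dualising this inclusion and applying $\sfS^{-2}$, we get a quasi-isomorphism $\Omega(\sfS^{-2}\Grav^*)\to\Hyper$. By \eqref{eq:dual} and the equality $\calR^{\perp\perp}=\calR$, we have $\sfS^{-2}\Grav^*=\Hyper^{\ac}$, so $\Hyper$ is Koszul.
\end{proof}

\subsection{Homology of the wonderful reconnectad}

We can now prove the main theorem.

\begin{theorem}[\cite{DKL}]\label{th:main}
The assignment $\nu_\Gamma\mapsto[X(\Gamma)]$ defines an isomorphism of reconnectads
\[
\Hyper\cong H_\bullet(\calW_\CC).
\]
In particular, $H_\bullet(\calW_\CC)$ is presented by the relations \eqref{eq:hyperrel}, is Koszul, and is the desuspension of the Koszul dual of $\Grav$.
\end{theorem}

\begin{proof}
The class $[X(\Gamma)]$ has degree $2(n-1)$, and isomorphisms of graphs respect these classes because they act by biholomorphic maps. Our assignment sends $\nu\circ_T\nu$ to $[D_T]$. A principal divisor is homologous to zero, so (T3) shows that the relations \eqref{eq:hyperrel} hold in homology. We obtain a morphism $\phi\colon\Hyper\to H_\bullet(\calW_\CC)$.

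Let us show by induction on $n$ that $\phi$ is surjective. Its image contains $[X(\Gamma)]$. Any other orbit closure lies in a divisor $D_T\cong X(\Gamma^*_T)\times X(\Gamma_T)$, so by the K\"unneth formula its class is a sum of compositions of classes coming from smaller graphs. These belong to the image by the induction hypothesis, and the classes of orbit closures span $H_\bullet(X(\Gamma))$ by Proposition~\ref{prop:cells}.

By Propositions~\ref{prop:hyper} and~\ref{prop:cells}, both $\Hyper(\Gamma)$ and $H_\bullet(X(\Gamma))$ have dimension $m(\Gamma)$. Hence $\phi$ is an isomorphism.
\end{proof}

\begin{remark}
In \cite{DKL}, the ground field has characteristic zero. As we allow any field, the relations \eqref{eq:hyperrel} also present $H_\bullet(\calW_\CC,\ZZ)$. Indeed, Proposition~\ref{prop:cells} and the construction of the surjection $\phi$ work over $\ZZ$. In each component the target is free, so the kernel is a finitely generated direct summand of the source. It vanishes modulo every prime, and is therefore zero.
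\end{remark}

\end{document}
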